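\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Pathwise integration along random partitions:\\ a necessary and sufficient condition\\ for L\'evy's stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which deterministic continuous paths have a quadratic variation, an area or an integral in the sense of L\'evy, that is, as a limit in probability of Riemann sums along independent uniformly distributed points. The answer is one necessary and sufficient condition, valid for the Riemann sums of any continuous interval function, with no further regularity assumption.

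For $p$-th variations the condition shows that the F\"ollmer calculus along random partitions and the Russo--Vallois calculus via regularization apply to exactly the same paths and give the same integrals. Convergence is almost sure under an iterated logarithm condition on the modulus of continuity, whose order is optimal.

For areas we identify two sharp H\"older exponents, $1/2$ and $1/4$. Above $1/4$, random polygonal approximations and exponential smoothings of a path have asymptotically the same area. Above $1/3$ they have the same rough path limits.
\end{abstract}

\section*{Introduction}

In his work on planar Brownian motion, Paul L\'evy \cite{levy40,levy48} proposed a way of attaching an area and a quadratic variation to a \emph{single} irregular curve. The curve $x\colon[0,1]\to\R^2$ is held fixed and the partition is drawn at random: $\pi_n$ consists of $0$, $1$ and the first $n$ terms of a sequence of independent uniform variables. One then looks for the limits of
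\[
\sum_{[u,v]\in\pi_n}|x(v)-x(u)|^2\qquad\text{and}\qquad \frac12\sum_{[u,v]\in\pi_n}x(u)\times x(v),
\]
where $\times$ denotes the determinant. L\'evy showed that these limits exist for almost every Brownian path. His definition makes sense for any continuous curve, and so raises the question: \emph{for which curves do the limits exist?} We know of no earlier characterization.

The question bears on a basic difficulty of pathwise stochastic calculus. F\"ollmer's It\^o formula \cite{follmer}, and its extension to $p$-th variation by Cont and Perkowski \cite{CP}, refer to a chosen sequence of partitions. The choice matters: even for a Brownian path, suitable partitions produce an arbitrary quadratic variation \cite{DOS}. Cont and Das \cite{CD} and Cont \cite{cont26} give roughness conditions under which the variation is the same along a class of partition sequences. The calculus via regularization of Russo and Vallois \cite{RV,ER} avoids partitions and uses instead
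\[
\lim_{h\downarrow0}\frac1h\int_0^t|x(s+h)-x(s)|^p\,\dd s.
\]
For areas, the theorem of Young \cite{young} and the recent criterion of Antonelli and Young \cite{AY} give sufficient conditions which involve no choice of partitions, but they do not cover Brownian paths.

Here we answer the question for convergence in probability. The Riemann sums of a continuous interval function converge if and only if a mean square additivity defect tends to zero and an explicit Abel mean converges. We deduce that a continuous path has a $p$-th variation in L\'evy's sense if and only if it has one in the sense of Russo and Vallois. Once the partition is drawn at random, the two pathwise calculi therefore coincide. For areas, the two notions are equivalent for $1/2$-H\"older curves. L\'evy's notion is strictly more general for exponents between $1/4$ and $1/2$, and at $1/4$ neither contains the other.

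For almost sure convergence we obtain sufficient conditions of optimal order, but not a characterization. We consider only uniform sampling.

\paragraph{Outline}
Section \ref{s1} proves the general criterion (Theorem \ref{main}). Section \ref{s2} applies it to $p$-th variation (Theorem \ref{pvar}) and to the change of variable formula, and treats almost sure convergence (Theorem \ref{loglog}). Section \ref{s3} deals with areas (Theorem \ref{area}) and rough paths (Theorem \ref{rough}). The examples which show sharpness are constructed in the Appendix.

\section{Riemann sums along random partitions}\label{s1}

\subsection{Germs and their averages}

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let $\pi_n$ be the partition with points $0,1,U_1,\dots,U_n$. Paths on $[0,1]$ are extended to $\R$ as continuous functions which are constant on $(-\infty,0]$ and on $[1,\infty)$. Constants denoted by $C$ may change from line to line.

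\begin{definition}[Germ]
A \emph{germ} is a continuous function $\Xi\colon\{0\le s\le t\le1\}\to\R$ with $\Xi(t,t)=0$. We extend it to all real $s\le t$ by replacing each argument with the nearest point of $[0,1]$. Its Riemann sums and its additivity defect are
\[
\Xi(\pi)=\sum_{[u,v]\in\pi}\Xi(u,v),\qquad \delta\Xi(s,u,t)=\Xi(s,u)+\Xi(u,t)-\Xi(s,t).
\]
The \emph{regularized sum}, its \emph{Abel mean} and the \emph{mean square defect} are
\begin{gather*}
R_h=\frac1h\int_\R\Xi(s,s+h)\,\dd s,\qquad M_\lambda=\int_0^\infty\lambda^2he^{-\lambda h}R_h\,\dd h,\\
D_h=\frac1{h^3}\iiint_{s<u<t<s+h}\delta\Xi(s,u,t)^2\,\dd s\,\dd u\,\dd t.
\end{gather*}
\end{definition}

The defect vanishes unless $0<u<1$, and it tends to zero uniformly as $t-s\to0$. We have $|R_h|\le C(1+1/h)$ and $D_h\le C/h$. The kernel $\lambda^2he^{-\lambda h}$ has integral one, so $R_h\to L$ as $h\downarrow0$ implies $M_\lambda\to L$ as $\lambda\to\infty$.

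We embed the partitions in a Poisson process of unit intensity on $\R\times(0,\infty)$. Its points above $[0,1]$, ordered by height, are $(U_i,\Gamma_i)$, and the sequence $(\Gamma_i)$ is independent of $(U_i)$. Let $\Pi_\lambda\subset\R$ be the projection of the points of height at most $\lambda$, and let $N_\lambda=\#\{i:\Gamma_i\le\lambda\}$. A \emph{gap} is an interval between consecutive points of $\Pi_\lambda$. We write $g[\Pi_\lambda]$ for the sum of $g(s,t)$ over all gaps $(s,t)$, and put
\[
Z_\lambda=\Xi[\Pi_\lambda]=\Xi(\pi_{N_\lambda}),\qquad\text{so that}\quad \Xi(\pi_n)=Z_{\Gamma_n}.
\]

Let $g$ be bounded and measurable, with $g(s,t)=0$ unless $(s,t)$ meets $[0,1]$. The Mecke formula and the Poincar\'e inequality for Poisson processes \cite[Chapters 4 and 18]{LP} give
\begin{align}
\E\, g[\Pi_\lambda]&=\lambda^2\iint_{s<t}g(s,t)e^{-\lambda(t-s)}\,\dd s\,\dd t,\label{mean}\\
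\operatorname{Var} g[\Pi_\lambda]&\le\lambda^3\iiint_{s<u<t}\delta g(s,u,t)^2e^{-\lambda(t-s)}\,\dd s\,\dd u\,\dd t.\label{var}
\end{align}
Indeed, the Poincar\'e inequality states that $\operatorname{Var}F\le\lambda\int\E(F(\Pi_\lambda\cup\{u\})-F(\Pi_\lambda))^2\dd u$. Adding the point $u$ changes $g[\Pi_\lambda]$ by $\delta g(s,u,t)$, where the gap $(s,t)$ containing $u$ has density $\lambda^2e^{-\lambda(t-s)}$. In particular $\E Z_\lambda=M_\lambda$.

\subsection{A necessary and sufficient condition}

\begin{theorem}[Convergence of random Riemann sums]\label{main}
Let $\Xi$ be a germ. The sums $\Xi(\pi_n)$ converge in probability to a finite random variable if and only if
\[
\lim_{h\downarrow0}D_h=0\qquad\text{and}\qquad L=\lim_{\lambda\to\infty}M_\lambda\ \text{ exists in }\R.
\]
The limit is then the constant $L$. The first condition alone implies that $\Xi(\pi_n)-M_n\to0$ in probability.
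\end{theorem}

\begin{proof}
\emph{Sufficiency.} Suppose that $D_h\to0$. By \eqref{var} and Fubini's theorem,
\begin{equation}\label{energy}
\operatorname{Var}Z_\lambda\le\mathcal E(\lambda):=\lambda^3\iiint\delta\Xi^2e^{-\lambda(t-s)}=\int_0^\infty\lambda^4h^3e^{-\lambda h}D_h\,\dd h\longrightarrow0.
\end{equation}
Thus $Z_n-M_n\to0$ in probability, and it remains to compare $Z_{\Gamma_n}$ with $Z_n$. By the Mecke formula, the expected total variation of $\lambda\mapsto Z_\lambda$ on an interval $I$ is $\int_Iv(\lambda)\dd\lambda$, where
\[
v(\lambda)=\lambda^2\iiint|\delta\Xi|e^{-\lambda(t-s)}\le(\mathcal E(\lambda)/\lambda)^{1/2}.
\]
Here we used Cauchy--Schwarz for the probability density $\lambda^2e^{-\lambda(t-s)}$ on $\{s<u<t,\ 0<u<1\}$. For fixed $K$ and $I=[n-K\sqrt n,n+K\sqrt n]$, the expected total variation therefore tends to zero. Since $\P(\Gamma_n\notin I)\le K^{-2}$, we get $Z_{\Gamma_n}-Z_n\to0$ in probability. This proves sufficiency and the last assertion.

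\emph{Necessity.} Suppose that $\Xi(\pi_n)\to Y$ in probability. Since $N_\lambda$ is independent of $(U_i)$, also $Z_\lambda\to Y$. Hence $Z_{2\lambda}-Z_\lambda\to0$, and
\[
\Phi_\lambda:=\E\big[e^{i(Z_{2\lambda}-Z_\lambda)}\,\big|\,\Pi_\lambda\big]\longrightarrow1\quad\text{in probability}.
\]
Given $\Pi_\lambda$, the difference $Z_{2\lambda}-Z_\lambda$ is a finite sum of independent variables $\xi_J$, where $\xi_J$ is the change caused by the new points in the gap $J$. Put $\varphi_J=\E[e^{i\xi_J}|\Pi_\lambda]$. Then
\[
|\Phi_\lambda|^2=\prod_J|\varphi_J|^2\le\exp\Big(-\sum_J(1-|\varphi_J|^2)\Big),
\]
so $\sum_J(1-|\varphi_J|^2)\to0$ in probability.

Let $J=(s,t)$ and let $\xi_J'$ be a conditionally independent copy of $\xi_J$. Restrict to the event that the first copy has exactly one new point in $J$ and the second has none. This gives
\[
1-|\varphi_J|^2=\E[1-\cos(\xi_J-\xi'_J)\,|\,\Pi_\lambda]\ge e^{-2\lambda(t-s)}\lambda\int_s^t\big(1-\cos\delta\Xi(s,u,t)\big)\dd u.
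\]
Define
\[
g(s,t)=\mathbf 1_{\{t-s\le1/\lambda\}}\,\lambda\int_s^t\delta\Xi(s,u,t)^2\dd u,\qquad b_\lambda=\sup_{t-s\le1/\lambda}\delta\Xi(s,u,t)^2.
\]
Then $0\le g\le b_\lambda$ and $b_\lambda\to0$. Since $1-\cos y\ge y^2/3$ for $|y|\le1$, it follows that $G_\lambda:=g[\Pi_\lambda]\to0$ in probability.

We next show that $\E G_\lambda\to0$. We have $\delta g^2\le2b_\lambda(g(s,u)+g(u,t)+g(s,t))$. When integrated as in \eqref{var}, each of the three terms in the bracket gives at most $\E G_\lambda$. For the third we use that $\lambda(t-s)\le1$ on the support of $g$. Thus $\operatorname{Var}G_\lambda\le6b_\lambda\E G_\lambda$. If $\E G_\lambda\ge c>0$ along a sequence $\lambda\to\infty$, Chebyshev's inequality would give $\P(G_\lambda\ge c/2)\to1$ along that sequence, a contradiction.

By \eqref{mean}, $\E G_\lambda\ge e^{-1}D_{1/\lambda}$, so $D_h\to0$. Now \eqref{energy} shows that $Z_\lambda-M_\lambda\to0$ in probability. Therefore $M_\lambda\to Y$, and $Y$ is constant.
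\end{proof}

\begin{remark}[Relation with sewing lemmas]
The sewing lemma \cite{gubinelli,FP} gives convergence along all partitions of vanishing mesh when $|\delta\Xi|\le C|t-s|^\gamma$ with $\gamma>1$. The condition $D_h\to0$ already holds for $\gamma>1/2$. The same gain of one half, together with a separate condition on the mean, appears in L\^e's stochastic sewing lemma \cite{le}, where the germ is random and the partition is deterministic. Random Riemann sums for the ordinary Lebesgue integral were studied by Kieffer and Stanojevi\'c \cite{KS}.
\end{remark}

\subsection{Germs with H\"older defect}

\begin{proposition}\label{moments}
Suppose that $|\delta\Xi(s,u,t)|\le|t-s|^\gamma$ with $1/2<\gamma\le1$. For every $q\ge2$ there is a constant $C_q$, independent of $\Xi$, such that
\begin{equation}\label{Lq}
\|Z_\lambda-M_\lambda\|_{L^q}\le C_q\lambda^{1/2-\gamma},\qquad\lambda\ge1.
\end{equation}
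For every $\varepsilon>0$, almost surely $\Xi(\pi_n)-M_n=O(n^{1/2-\gamma+\varepsilon})$.
\end{proposition}

\begin{proof}
Put $F_n=\Xi(\pi_n)$ and $e_n=\E F_n$. The interval of $\pi_{n-1}$ containing $U_n$ is longer than $h\le1$ with probability at most $2(1-h/2)^{n-1}$. Hence $\|F_n-F_{n-1}\|_{L^q}\le Cn^{-\gamma}$. By exchangeability, the same bound holds for the effect of deleting any one $U_i$. The differences of the martingale $\E[F_n|U_1,\dots,U_i]$ therefore have norm at most $2Cn^{-\gamma}$. The inequalities of Burkholder and Minkowski give
\[
\|F_n-e_n\|_{L^q}\le C(1+n)^{1/2-\gamma}.
\]
Moreover $|e_n-e_{n'}|\le C|n-n'|(1+n\wedge n')^{-\gamma}$. If $N,N'$ are independent Poisson variables of mean $\lambda$, then $M_\lambda=\E e_{N'}$, and so
\[
\|Z_\lambda-M_\lambda\|_{L^q}\le C\|(1+N)^{1/2-\gamma}\|_{L^q}+C\|N-N'\|_{L^{2q}}\|(1+N\wedge N')^{-\gamma}\|_{L^{2q}}\le C\lambda^{1/2-\gamma}.
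\]
Finally, $\Pi_n\cap[0,1]$ conditioned on $N_n=n$ has the law of $\{U_1,\dots,U_n\}$, and $\P(N_n=n)\ge cn^{-1/2}$. For any measurable set $\mathcal B$ of configurations, this gives
\begin{equation}\label{transfer}
\P(\{U_1,\dots,U_n\}\in\mathcal B)\le C\sqrt n\;\P(\Pi_n\cap[0,1]\in\mathcal B).
\end{equation}
The last assertion follows from \eqref{transfer}, \eqref{Lq} with $q$ large, and the Borel--Cantelli lemma.
\end{proof}

\subsection{Relation with regularization}

To pass from $M_\lambda$ back to $R_h$ we use the Wiener--Pitt Tauberian theorem \cite[Theorem 9.7]{rudin} in the following form. Suppose that $\mathcal K\in L^1(\R)$ has integral one and a Fourier transform without zeros, and that $\phi$ is bounded and uniformly continuous. If $\mathcal K*\phi(y)\to L$ as $y\to+\infty$, then $\phi(y)\to L$ as $y\to+\infty$.

\begin{lemma}\label{tauber}
Suppose that for some $\kappa\in(0,1]$,
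\begin{equation}\label{TC}
\int_\R|\delta\Xi(s,s+h,s+h+k)|\,\dd s\le Ch^{1-\kappa}k^\kappa,\qquad0<k\le h.
\end{equation}
Then, for $L\in\R$, we have $M_\lambda\to L$ if and only if $R_h\to L$.
\end{lemma}

\begin{proof}
Assume that $M_\lambda\to L$. The function $\rho(h)=hR_h$ is continuous, and \eqref{TC} gives
\begin{equation}\label{add}
|\rho(h+k)-\rho(h)-\rho(k)|\le Ch^{1-\kappa}k^\kappa,\qquad 0<k\le h.
\end{equation}
Taking $k=h$ gives $|R_{2h}-R_h|\le C$, and hence $\rho(2^{-j}h)=2^{-j}h(R_h+O(j))$. Write $h'\in[h,2h]$ as $h+\sum_{j\ge1}\epsilon_j2^{-j}h$ with $\epsilon_j\in\{0,1\}$, and add these terms one at a time using \eqref{add}. The errors are summable, so $\rho(h')=h'R_h+O(h)$. Consequently
\[
|R_{h'}-R_h|\le C(1+|\log(h'/h)|),\qquad h,h'>0.
\]
Thus $M_\lambda-R_{1/\lambda}$ is bounded, and so $R$ is bounded on $(0,\infty)$. Returning to \eqref{add}, we get $|R_{h+k}-R_h|\le C(k/h)^\kappa$ for $k\le h$.

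The function $\phi(y)=R_{e^{-y}}$ is therefore bounded and uniformly continuous. We have $M_{e^y}=\mathcal K*\phi(y)$ with $\mathcal K(y)=e^{2y}\exp(-e^y)$. The Fourier transform of $\mathcal K$ is the Gamma function evaluated at $2-i\xi$, which has no zeros. Hence $R_h\to L$. The converse was noted above.
\end{proof}

\section{$p$-th variation and change of variable formula}\label{s2}

In this section $p\ge1$, $x\in C([0,1],\R^d)$ has modulus of continuity $\omega$, and
\[
\Xi(s,t)=|x(t)-x(s)|^p.
\]

\subsection{Equivalence of the two notions of $p$-th variation}

\begin{theorem}[Random partitions and regularization]\label{pvar}
For every continuous path $x$ and every $t\in[0,1]$,
\begin{equation}\label{equiv}
\lim_{n\to\infty}\sum_{[u,v]\in\pi_n}|x(v\wedge t)-x(u\wedge t)|^p=\lim_{h\downarrow0}\frac1h\int_0^t|x(s+h)-x(s)|^p\,\dd s,
\end{equation}
where the first limit is in probability. That is, if either limit exists and is finite, then so does the other and they are equal.
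\end{theorem}

\begin{proof}
The expression on the right differs by at most $2\omega(h)^p$ from the regularized sum $R_h$ of the stopped path $x(\cdot\wedge t)$. It is therefore enough to compare $\Xi(\pi_n)$ with $R_h$.

If either converges, then $M_\lambda$ converges, by Theorem \ref{main} in the first case. For $0<k<h$, the triangle inequality gives $hR_h\le2^{p-1}(kR_k+(h-k)R_{h-k})$. Averaging over $k$ yields
\[
R_h\le\frac{2^p}{h^2}\int_0^hkR_k\,\dd k\le2^pe\,M_{1/h}.
\]
Hence $R$ is bounded on $(0,\infty)$.

For $t-s\le h$ we have $\delta\Xi(s,u,t)^2\le C\omega(h)^p(\Xi(s,u)+\Xi(u,t))$. Therefore
\[
D_h\le C\omega(h)^p\sup_kR_k\longrightarrow0.
\]
Also $\big||a+b|^p-|a|^p-|b|^p\big|\le C(|a|^{p-1}|b|+|b|^p)$, so H\"older's inequality gives \eqref{TC} with $\kappa=1/p$. By Theorem \ref{main} and Lemma \ref{tauber}, both $\Xi(\pi_n)$ and $R_h$ converge to $\lim M_\lambda$.
\end{proof}

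We denote the common limit in \eqref{equiv} by $[x]^p(t)$.

\subsection{Pathwise integrals}

Let $d=1$ and let $p$ be an even integer. For $f\in C^p(\R)$, put
\[
T_f(u,v)=\sum_{k=1}^{p-1}\frac{f^{(k)}(x(u))}{k!}(x(v)-x(u))^k.
\]
We use the following theorem of Cont and Perkowski \cite[Lemma 1.3 and Theorem 1.5]{CP}, due to F\"ollmer \cite{follmer} for $p=2$. Consider a sequence of partitions with vanishing mesh along which the sums on the left of \eqref{equiv} converge, for all $t$, to a continuous function $[x]^p$. Then the sums $\sum T_f(u\wedge t,v\wedge t)$ converge along the same sequence to
\[
I_f(t):=f(x(t))-f(x(0))-\frac1{p!}\int_0^tf^{(p)}(x(s))\,\dd[x]^p(s).
\]

\begin{corollary}[The two calculi coincide]
Suppose that the right side of \eqref{equiv} exists for all $t$ and is continuous in $t$. Then $x$ has $p$-th variation $[x]^p$ along some deterministic refining sequence of partitions. For all $f\in C^p(\R)$ and $t\in[0,1]$,
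\[
\lim_{n\to\infty}\sum_{[u,v]\in\pi_n}T_f(u\wedge t,v\wedge t)=\lim_{h\downarrow0}\frac1h\int_0^tT_f(s,s+h)\,\dd s=I_f(t),
\]
with the first limit in probability. Conversely, if the first limit exists and is finite for $f(y)=y^p$, then so is the right side of \eqref{equiv}.
\end{corollary}

\begin{proof}
By Theorem \ref{pvar}, every subsequence of $(\pi_n)$ has a further subsequence along which the sums in \eqref{equiv} converge almost surely for all rational $t$. Up to an error $\omega(\operatorname{mesh}\pi_n)^p$ these sums are nondecreasing in $t$, so they converge for all $t$. Any one such realization gives the deterministic sequence. The quoted theorem applies along these subsequences and gives convergence in probability to $I_f(t)$.

The measures $h^{-1}|x(s+h)-x(s)|^p\dd s$ on $[0,t]$ converge weakly to $\dd[x]^p$. Uniformly in $s$, Taylor's formula gives
\[
T_f(s,s+h)=f(x(s+h))-f(x(s))-\Big(\frac{f^{(p)}(x(s))}{p!}+o(1)\Big)|x(s+h)-x(s)|^p.
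\]
Integrating gives the second limit. For $f(y)=y^p$ the sum of $T_f$ equals $x(t)^p-x(0)^p$ minus the sum in \eqref{equiv}, so the converse follows from Theorem \ref{pvar}.
\end{proof}

\subsection{Almost sure convergence}

For Brownian motion and deterministic partitions, almost sure convergence of the quadratic variation is governed by a logarithmic condition on the mesh \cite{dudley}. For a deterministic path and random partitions, the corresponding condition is on the modulus of continuity.

\begin{theorem}[Iterated logarithm condition]\label{loglog}
\begin{enumerate}
\item[(i)] If $R_h\to L<\infty$ and $\omega(h)^p\log\log(1/h)\to0$, then $\Xi(\pi_n)\to L$ almost surely.
\item[(ii)] Let $p>1$ and let $\psi(h)\to\infty$ as $h\downarrow0$. There is a continuous path with $R_h\to0$ and $\omega(h)^p\log\log(1/h)\le\psi(h)$ for small $h$, such that $\limsup_n\Xi(\pi_n)>0$ almost surely.
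\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is proved in the Appendix. For (i), fix $b>0$ and put $g=\Xi\wedge b$ and $F(\Pi)=g[\Pi]$. We have $g(s,t)\le2^{p-1}(g(s,u)+g(u,t))$. With $K=2^p$, the differences $d_u=F(\Pi\setminus\{u\})-F(\Pi)$ therefore satisfy
\begin{equation}\label{self}
|d_u|\le2b,\qquad\sum_{u\in\Pi}|d_u|\le KF(\Pi).
\end{equation}
Since $F(\Pi_\lambda)\le b(N_\lambda+1)$, all exponential moments are finite. Let $B=1+\sup_hR_h$, so that $\E F(\Pi_\lambda)\le B$.

\emph{A fixed intensity.} We use Wu's modified logarithmic Sobolev inequality \cite{wu}. Rewritten with the Mecke formula, as in \cite{BP}, it states that
\[
\E[\theta Fe^{\theta F}]-\E e^{\theta F}\log\E e^{\theta F}\le\E\Big[e^{\theta F}\sum_{u\in\Pi_\lambda}(e^{\theta d_u}-1-\theta d_u)\Big].
\]
Put $a=2Kb$ and $H(\theta)=\log\E e^{\theta F}$. For $|\theta|\le1/(2a)$, the bounds \eqref{self} give $\theta H'-H\le a\theta^2H'$, that is, $(H/\theta)'\le aH'$. Integrating from zero yields $H(\theta)\le\theta\E F/(1-a\theta)$ for both signs of $\theta$. Thus $H(\theta)-\theta\E F\le2aB\theta^2$, and
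\begin{equation}\label{conc}
\P(|F-\E F|>\varepsilon)\le2\exp(-\varepsilon^2/(8aB)),\qquad0<\varepsilon\le1.
\end{equation}

\emph{Nearby intensities.} Fix $\Lambda$ and put $F_\tau=F(\Pi_{\Lambda e^{-\tau}})$ for $0\le\tau\le1$. As $\tau$ increases, the points are deleted independently at rate one. If $|\theta|\le1/(2b)$, then \eqref{self} gives $\sum_u(e^{\theta d_u}-1)\le2K|\theta|F$. With $\theta_0=e^{-2K}/(2b)$, the processes
\[
\exp(\theta_0e^{-2K\tau}F_\tau)\qquad\text{and}\qquad\exp(-\theta_0e^{2K\tau}F_\tau)
\]
are therefore supermartingales. By the maximal inequality, outside an event of probability at most $2e^{-\theta_0\varepsilon}$,
\begin{equation}\label{max}
e^{-2K\tau}(F_0-\varepsilon)\le F_\tau\le e^{2K\tau}(F_0+\varepsilon),\qquad0\le\tau\le1.
\end{equation}

\emph{Conclusion.} Fix $\eta\in(0,1)$, and apply these bounds with
\[
\Lambda_j=e^{j\eta},\qquad b_j=\max\{\omega(\Lambda_j^{-1/2})^p,1/j\}=o(1/\log j).
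\]
The exceptional probabilities in \eqref{conc} and \eqref{max} are summable in $j$. By \eqref{mean}, so are the probabilities that a gap of $\Pi_{\Lambda_{j-1}}$ meeting $[0,1]$ is longer than $\Lambda_j^{-1/2}$. When there is no such gap, $F(\Pi_\lambda)=Z_\lambda$ for all $\lambda\in[\Lambda_{j-1},\Lambda_j]$. Formula \eqref{mean} also gives $M_{\Lambda_j}-\E F(\Pi_{\Lambda_j})\to0$. Hence, almost surely,
\[
e^{-2K\eta}(L-2\varepsilon)\le\liminf_{\lambda\to\infty}Z_\lambda\le\limsup_{\lambda\to\infty}Z_\lambda\le e^{2K\eta}(L+2\varepsilon).
\]
Let $\varepsilon,\eta\to0$ and recall that $\Xi(\pi_n)=Z_{\Gamma_n}$.
\end{proof}

\section{Stochastic area of a deterministic curve}\label{s3}

\subsection{Characterization and critical exponents}

Let $x\in C([0,1],\R^2)$ and $\Xi(s,t)=\frac12x(s)\times x(t)$. Then $\delta\Xi(s,u,t)$ is the signed area of the triangle with vertices $x(s),x(u),x(t)$. We say that $x$ has a \emph{stochastic area} if $\Xi(\pi_n)$ converges in probability, and a \emph{regularized area} if $R_h$ converges.

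The Abel mean has a geometric meaning. Define the exponential smoothing
\[
x^\lambda(s)=\lambda\int_0^\infty e^{-\lambda h}x(s+h)\,\dd h,\qquad\text{so that}\quad(x^\lambda)'=\lambda(x^\lambda-x).
\]
Since $x^\lambda-x$ is parallel to $(x^\lambda)'$, Fubini's theorem gives
\begin{equation}\label{smooth}
M_\lambda=\frac12\int_\R x\times\dd x^\lambda=\frac12\int_\R x^\lambda\times\dd x^\lambda.
\end{equation}

\begin{theorem}[Curves with a stochastic area]\label{area}
\begin{enumerate}
\item[(i)] A continuous curve has a stochastic area if and only if the areas \eqref{smooth} converge and
\[
\iiint_{s<u<t<s+h}\operatorname{Area}\big(x(s),x(u),x(t)\big)^2\,\dd s\,\dd u\,\dd t=o(h^3).
\]
\item[(ii)] Let $x$ be $\alpha$-H\"older with $\alpha>1/4$. Then $\Xi(\pi_n)-M_n\to0$ almost surely. In particular, if $x$ has a regularized area, the polygonal areas converge to it almost surely.
\item[(iii)] Suppose that $\int_\R|x(s+h)-x(s)|^2\dd s\le Ch$ for all $h>0$, as is the case for $1/2$-H\"older curves. Then the stochastic area exists if and only if the regularized area exists, and they are equal.
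\item[(iv)] Both exponents are sharp. There is a $1/4$-H\"older curve with a regularized area and no stochastic area. There is a curve, $\alpha$-H\"older for all $\alpha<1/2$, with a stochastic area and no regularized area.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{main}. We have
\[
|\delta\Xi(s,u,t)|\le\tfrac12|x(u)-x(s)|\,|x(t)-x(u)|.
\]
Thus (ii) follows from Proposition \ref{moments} with $\gamma=\min(2\alpha,1)$. Under the hypothesis of (iii), the same inequality gives $D_h\le C\omega(h)^2\to0$ and, by Cauchy--Schwarz, \eqref{TC} with $\kappa=1/2$. Theorem \ref{main} and Lemma \ref{tauber} then prove (iii). Part (iv) is proved in the Appendix.
\end{proof}

The exponent $1/4$ is also critical for polygonal approximations of fractional Brownian motion \cite{CQ}. There the cancellation comes from the law of the path. Here it comes from the partition and holds for every path.

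\subsection{Relation with rough paths}

For a path $y$ of bounded variation in $\R^d$, let $A_{s,t}(y)=\frac12\int_s^t(y(u)-y(s))\wedge\dd y(u)$. Let $X_n$ be the piecewise linear interpolation of $x$ along $\pi_n$, and let $x^n$ be the smoothing with $\lambda=n$.

\begin{theorem}[Random polygons and smoothings]\label{rough}
Let $1/4<\beta<\alpha\le1/2$ and let $x\colon[0,1]\to\R^d$ be $\alpha$-H\"older. Almost surely, $X_n$ and $x^n$ converge to $x$ in the $\beta$-H\"older norm, and
\[
\sup_{0\le s<t\le1}\frac{|A_{s,t}(X_n)-A_{s,t}(x^n)|}{|t-s|^{2\beta}}\longrightarrow0.
\]
\end{theorem}

\begin{proof}
By considering pairs of coordinates we may assume that $d=2$. Put $\ell=n^{\varepsilon-1}$, with $\varepsilon>0$ so small that $n^\varepsilon\ell^{2(\alpha-\beta)}\to0$. By binomial tail bounds, almost surely for large $n$ every subinterval of $[0,1]$ of length $\ell$ contains between $1$ and $4n^\varepsilon$ of the points $U_1,\dots,U_n$. Both $X_n$ and $x^n$ have bounded $\alpha$-H\"older norms and lie within $C\ell^\alpha$ of $x$. The first assertion follows by interpolation.

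\emph{Short intervals.} Let $t-s\le\ell$. Both paths have length at most $Cn^\varepsilon(t-s)^\alpha$ on $[s,t]$. For $X_n$ we count the edges, and for $x^n$ we use $|(x^n)'|\le Cn^{1-\alpha}$. Both areas are therefore at most $Cn^\varepsilon(t-s)^{2\alpha}=o(1)(t-s)^{2\beta}$.

\emph{Grid intervals.} Let $s<t$ belong to $\ell\mathbb Z\cap[0,1]$. Since $\alpha\le2\beta$, errors of size
\begin{equation}\label{err}
C\ell^\alpha(t-s)^\alpha\le C\ell^{2(\alpha-\beta)}(t-s)^{2\beta}
\end{equation}
are negligible. Let $y$ be the continuous path which equals $x$ on $[s,t]$ and is constant on either side. Consider the area germ $\widetilde\Xi$ of $y-x(s)$, with Poisson sums $\widetilde Z_\lambda$ and Abel means $\widetilde M_\lambda$.

The numbers $\widetilde\Xi(\pi_n)$ and $A_{s,t}(X_n)$ are signed areas of closed polygons of diameter at most $C(t-s)^\alpha$. These polygons differ by moving two vertices a distance at most $C\ell^\alpha$, so their areas differ by at most \eqref{err}. As in \eqref{smooth},
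\[
\widetilde M_n=\frac12\int_s^t(x-x(s))\times\dd y^n,\qquad A_{s,t}(x^n)=\frac12\int_s^t(x-x^n(s))\times\dd x^n.
\]
On $[s,t]$ we have $x^n(u)-y^n(u)=e^{-n(t-u)}(x^n(t)-x(t))$, which has total variation at most $Cn^{-\alpha}$. Also $|x^n(s)-x(s)|\le Cn^{-\alpha}$. Hence these two quantities also differ by at most \eqref{err}.

Rescale $[s,t]$ to $[0,1]$ and apply \eqref{Lq} with intensity $n(t-s)\ge1$. Since $2\beta>1/2$,
\[
\|\widetilde Z_n-\widetilde M_n\|_{L^q}\le C_qn^{1/2-2\alpha}(t-s)^{1/2}\le C_qn^{-2(\alpha-\beta)}(t-s)^{2\beta}.
\]
There are at most $n^2$ grid intervals. Take $q$ large and use \eqref{transfer} and the Borel--Cantelli lemma. Almost surely, for large $n$ and all grid intervals,
\[
|\widetilde\Xi(\pi_n)-\widetilde M_n|\le n^{-(\alpha-\beta)}(t-s)^{2\beta}.
\]

\emph{General intervals.} Split an interval longer than $\ell$ into two short intervals and a grid interval, some of which may be degenerate. By Chen's relation its area is the sum of the three areas and of cross terms. Each cross term contains an increment over a short interval, and is bounded by \eqref{err}.
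\end{proof}

\begin{remark}
For $\beta>1/3$, Theorem \ref{rough} says that the $\beta$-H\"older rough path distance \cite[Chapter 2]{FH} between the canonical lifts of $X_n$ and $x^n$ tends to zero almost surely. The random polygons therefore converge as rough paths with probability zero or one. They converge exactly when the smoothings $x^n$ do, and the limit is the same deterministic rough path.
\end{remark}

\appendix
\section*{Appendix: examples showing sharpness}

\begin{proof}[Proof of Theorem \ref{loglog}(ii)]
Put $k(h)=\lfloor(\frac14\log_2(1/h))^{1/2}\rfloor$. Choose nondecreasing positive integers $J_k\to\infty$ so slowly that, for large $k$ and small $h$,
\[
J_k\le(\log k)^{1/3},\qquad J_{k^2}\le J_k+1,\qquad J_{k(h)}\le\psi(h)^{1/2}.
\]
For large $k$, put
\[
\lambda_k=2^{k^2},\qquad m_k=\lfloor\log k/(3J_k^2)\rfloor,\qquad a_k=(m_kJ_k)^{-1/p}.
\]
In $[2^{-k},2^{1-k}]$ take $m_kJ_k$ disjoint cells of length $2/\lambda_k$. In the first half of each cell place a symmetric tent of height $a_k$. For each $j=1,\dots,J_k$, give $m_k$ of these tents a base of length $2^{-j}/\lambda_k$. Let $x$ be the sum of all the tents. It is continuous because $a_k\to0$.

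Tents with base at least $\sqrt h$ contribute $O(\sqrt h)$ to $\omega(h)$. All the others have $k\ge k(h)$, and their heights satisfy
\[
a_k^p\le\frac{6J_k}{\log k}\le\frac{12J_{k(h)}}{\log k(h)}\le\frac{C\psi(h)^{1/2}}{\log\log(1/h)}.
\]
This gives the required modulus of continuity.

A tent of height $a$ and base $w$ has regularized sum at most $Ca^p\min\{(h/w)^{p-1},w/h\}$, and an increment of $x$ involves at most two tents. Hence
\[
R_h\le C\sum_k\frac1{J_k}\sum_{j=1}^{J_k}\min\big\{(2^{k^2+j}h)^{p-1},(2^{k^2+j}h)^{-1}\big\}.
\]
This tends to zero because the exponents $k^2+j$ are distinct, $p>1$ and $J_k\to\infty$.

Let $E_k$ be the event that, in each cell of generation $k$, the set $\Pi_{\lambda_k}$ has exactly one point in the base of the tent, this point is in the middle half of the base, and there is a point in the second half of the cell. Each cell has these properties with probability at least $2^{-J_k-3}$. Thus $\P(E_k)\ge e^{-3m_kJ_k^2}\ge1/k$. The events $E_k$ are independent, so almost surely infinitely many occur. On $E_k$ we have $Z_{\lambda_k}\ge m_kJ_k(a_k/2)^p=2^{-p}$.
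\end{proof}

\begin{proof}[Proof of Theorem \ref{area}(iv)]
Both curves are restrictions of $1$-periodic functions. We may compute $R_h$ and $M_\lambda$ by integrating the periodic germ over one period, since this changes them by $o(1)$.

\emph{First curve.} Let $n_k=2^{k^2}$, $z(t)=(\cos2\pi t,\cos4\pi t)$ and
\[
x(t)=\sum_{k\ge1}n_k^{-1/4}z(n_kt).
\]
This curve is $1/4$-H\"older, since $\sum_kn_k^{-1/4}\min(1,n_kh)\le Ch^{1/4}$. Its two coordinates have disjoint sets of frequencies, so $R_h\to0$. Uniformly for $s,t\in[0,1]$ with $|t-s|\le1/n_k$,
\[
x(t)-x(s)=n_k^{-1/4}\big(z(n_kt)-z(n_ks)+o(1)\big).
\]
A change of variables gives
\[
D_{1/n_k}\longrightarrow\int_0^1\iint_{s<u<t<s+1}\operatorname{Area}\big(z(s),z(u),z(t)\big)^2\,\dd u\,\dd t\,\dd s.
\]
The limit is positive because $z$ traces an arc of a parabola. By Theorem \ref{main}, $x$ has no stochastic area.

\emph{Second curve.} Identify $\R^2$ with $\mathbb C$. Put $\mu_k=4\pi2^{k^2}$, $\nu_k=(2^k+\frac12)\mu_k$ and
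\[
x(t)=\sum_{k\ge1}\mu_k^{-1/2}\big(e^{i(\nu_k-\mu_k)t}+e^{i(\nu_k+\mu_k)t}+\sqrt2\,e^{-i\nu_kt}\big).
\]
For $\alpha<1/2$ we have $\sum_k\mu_k^{-1/2}\nu_k^\alpha<\infty$, so $x$ is $\alpha$-H\"older. The frequencies are distinct. By orthogonality, a term $ce^{i\nu t}$ contributes $|c|^2\sin(\nu h)/(2h)$ to $R_h$ and $|c|^2r_\lambda(\nu)/2$ to $M_\lambda$, where $r_\lambda(\nu)=\lambda^2\nu/(\lambda^2+\nu^2)$.

The $k$-th block thus contributes
\[
\frac{r_\lambda(\nu_k-\mu_k)-2r_\lambda(\nu_k)+r_\lambda(\nu_k+\mu_k)}{2\mu_k}
\]
to $M_\lambda$. Since $|r_\lambda''(\nu)|\le C/\nu$ uniformly in $\lambda$, this is $O(2^{-k})$. For fixed $k$ it tends to zero as $\lambda\to\infty$. Hence $M_\lambda\to0$, and $x$ has stochastic area zero by Theorem \ref{area}(ii).

On the other hand,
\[
R_h=\sum_{j\ge1}\frac{\sin(\nu_jh)(\cos(\mu_jh)-1)}{\mu_jh}+o(1).
\]
The $j$-th term is at most $2\min\{\mu_jh,(\mu_jh)^{-1}\}$ in absolute value. At $h=\pi/\mu_k$ and at $h=2\pi/\mu_k$, the terms with $j\ne k$ therefore sum to $o(1)$. It follows that $R_{\pi/\mu_k}\to-2/\pi$ while $R_{2\pi/\mu_k}\to0$, so there is no regularized area.
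\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} G. Antonelli and R. Young, Area of H\"older curves and coarea formula on the Heisenberg group, arXiv:2605.15987 (2026).
\bibitem{BP} S. Bachmann and G. Peccati, Concentration bounds for geometric Poisson functionals: logarithmic Sobolev inequalities revisited, \emph{Electron. J. Probab.} 21 (2016).
\bibitem{cont26} R. Cont, $p$-roughness of paths and invariance of $p$-th variation, arXiv:2609.18855 (2026).
\bibitem{CD} R. Cont and P. Das, Quadratic variation and quadratic roughness, \emph{Bernoulli} 29 (2023).
\bibitem{CP} R. Cont and N. Perkowski, Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity, \emph{Trans. Amer. Math. Soc. Ser. B} 6 (2019).
\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
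\bibitem{DOS} M. Davis, J. Ob\l\'oj and P. Siorpaes, Pathwise stochastic calculus with local times, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
\bibitem{dudley} R. M. Dudley, Sample functions of the Gaussian process, \emph{Ann. Probab.} 1 (1973).
\bibitem{ER} M. Errami and F. Russo, $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes, \emph{Stochastic Process. Appl.} 104 (2003).
\bibitem{FP} D. Feyel and A. de La Pradelle, Curvilinear integrals along enriched paths, \emph{Electron. J. Probab.} 11 (2006).
\bibitem{follmer} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es, \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981.
\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.
\bibitem{gubinelli} M. Gubinelli, Controlling rough paths, \emph{J. Funct. Anal.} 216 (2004).
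\bibitem{KS} J. C. Kieffer and \v C. V. Stanojevi\'c, The Lebesgue integral as the almost sure limit of random Riemann sums, \emph{Proc. Amer. Math. Soc.} 85 (1982).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{levy40} P. L\'evy, Le mouvement brownien plan, \emph{Amer. J. Math.} 62 (1940).
\bibitem{levy48} P. L\'evy, \emph{Processus stochastiques et mouvement brownien}, Gauthier-Villars, 1948.
\bibitem{rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem{RV} F. Russo and P. Vallois, The generalized covariation process and It\^o formula, \emph{Stochastic Process. Appl.} 59 (1995).
\bibitem{wu} L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000).
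\bibitem{young} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936).
\end{thebibliography}
\end{document}
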